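# The Equational Theory of Regular and First-order List Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The regular list functions of Bojańczyk, Daviaud and Krishna are built from a few operations on lists by four combinators, and have the same power as MSO-transductions. We axiomatise their equality. For first-order list functions, finitely many equations suffice: two programs compute the same function exactly when these equations rewrite one into the other. For all regular list functions, it is enough to add two equations per finite group, saying that prefix multiplication is inverse to taking differences. No induction rule is needed. This answers a question of Bojańczyk, Lewandowski and Michno.

## 1 Introduction

A regular string-to-string function can be described by a two-way transducer, by an MSO-transduction, or by a short functional program. The last description is due to Bojańczyk, Daviaud and Krishna [3]. Their programs start from operations such as reversal and flattening, and combine them by composition, pairing, case distinction and map. These programs define exactly the first-order transductions. With prefix multiplication in finite groups, they define exactly the MSO-transductions.

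A programming language comes with laws, such as $\mathsf{reverse}\circ\mathsf{reverse}=\mathsf{id}$, and one would like to know when a list of laws is complete. For regular expressions this question has a long history. No finite set of equations is complete [15], Conway's system with one identity per finite group is complete [7, 13], and so is a finite system with implications [12]. For transducers, equivalence has been decidable since 1982 [11], but the algorithm does not produce laws. Recently, Bojańczyk, Lewandowski and Michno axiomatised the rational functions [5]. They name the regular functions as the natural next case, and expect it to need new ideas. This paper settles that case, in the language of [3].

The first difficulty is that a purely equational system has no induction over lists. We replace induction by Simon's factorisation forests [16]. One law about cutting a list into blocks is enough to derive every aperiodic factorisation. Arguments about all lists then become finite arguments about concatenations and about homogeneous lists.

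The second difficulty is that equal programs may produce the same output letter from distant input positions. For instance, reversal is the identity on lists over a one-letter alphabet. We first derive all equations that respect the origins of letters, in the sense of [2]. We then show that two laws about counting account for all remaining equations.

As in [3], most of the work concerns the first-order fragment. Groups are added at the end, using known decomposition theorems.

Several ingredients come from earlier work. The induction in Lemma 7 is the one used in [3] to compute factorisations. Descriptions of two-way runs on repeated factors, like Lemma 10, appear in [1, 8]. Lemma 15 is a form of the bounded delay theorem of Filiot, Jecker, Löding and Winter [10]. We prove the versions that we need. We do not use the result of [5].

**Organisation of the paper.** Section 2 presents the laws and states the main theorems. Section 3 gives examples of derivations, which are used later. Sections 4 and 5 show that every program can be analysed equationally along a factorisation of its input. Section 6 treats equations that respect origins, and Section 7 completes the first-order case. Section 8 adds groups.

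## 2 Definitions

### 2.1 Terms

Types are generated from the one-element type $1$ and type variables $X,Y,\dots$ by $A+B$, $A\times B$ and $A^*$. A type is *closed* if it has no variables. We write $2=1+1$ and $A^+=A\times A^*$, and view $A^+$ as the nonempty lists.

The *basic functions* are the identity, the map $A\to1$, projections, coprojections, $\mathsf{distribute}:(A+B)\times C\to A\times C+B\times C$, the empty list $1\to A^*$, and

$$\mathsf{append}:A\times A^*\to A^*,\qquad \mathsf{coappend}:A^*\to A\times A^*+1,\qquad \mathsf{reverse}:A^*\to A^*,$$

$$\mathsf{flat}:A^{**}\to A^*,\qquad \mathsf{block}:(A+B)^*\to(A^*+B^*)^*.$$

Here $\mathsf{coappend}$ splits off the first element, and $\mathsf{block}$ groups maximal runs from the same summand. *First-order terms* are built from basic functions by composition, pairing $\langle f,g\rangle$, cases $[f,g]$ and $\mathsf{map}\,f$. *Regular terms* may also use, for each finite group $G$,

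$$\mathsf{prefix}_G:[g_1,\dots,g_n]\mapsto[g_1,\ g_1g_2,\ \dots,\ g_1\cdots g_n].$$

On closed types this is the language of [3], with constants built from the constructors. By the main theorems of [3], first-order and regular terms define exactly the FO- and MSO-transductions. Until Section 8, "term" means first-order term.

We write $x::l$ for append and $u\cdot v$ for $\mathsf{flat}[u,v]$. We use the terms $\mathsf{head}$, $\mathsf{tail}$, filters, conditionals and splitting at separators from [3]. We also use $\mathsf{init}$, which drops the last element, $\mathsf{all}:2^*\to2$, and the window function

$$W[x_1,\dots,x_n]=[(x_1,x_2),\dots,(x_{n-1},x_n)].$$

The constructions of [3] work for variable types too, if items that fail to parse are dropped instead of being replaced by a default value.

### 2.2 Laws

A *law* is an equation between terms, possibly with type variables and typed function variables, that is true for all sets and functions. A *derivation* starts from instances of laws. It uses reflexivity, symmetry, transitivity, and replacement of equals inside a combinator. We write $\vdash f=g$ when there is a derivation. A conditional law "if $p$ then $s=t$" abbreviates the equation $(\text{if }p\text{ then }s\text{ else }t)=t$.

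Our set $\mathcal L$ of laws is the following. Each item is a finite list of equations.

- **L1.** The equations of a category with a terminal object, products and coproducts. The function $\mathsf{distribute}$ is inverse to the canonical map in the other direction.
- **L2.** Map preserves identities and composition. Every basic function is natural in its type variables.
- **L3.** The function $\mathsf{coappend}$ is inverse to the case combination of append and the empty list. For map, reverse, flat and block, we take the equations giving the value at $[\,]$, and the value at $x::l$ in terms of $x$ and the value at $l$.
- **L4.** Concatenation is a monoid operation, and $x::l=[x]\cdot l$. Map and flat preserve it, and reverse is an involution that reverses it. Flat and singleton form a monad. A nonempty list is its $\mathsf{init}$ followed by its last element. Finally,
$$\mathsf{reverse}\circ\mathsf{flat}=\mathsf{flat}\circ\mathsf{reverse}\circ\mathsf{map}\,\mathsf{reverse},$$
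$$\mathsf{flat}\circ\mathsf{map}(x\mapsto[\,])=[\,],\qquad \mathsf{all}\circ\mathsf{map}(x\mapsto\text{true})=\text{true}.$$
- **L5.** The window laws
$$W(x::y::l)=(x,y)::W(y::l),\qquad \mathsf{map}\,\pi_1\circ W=\mathsf{init},\qquad \mathsf{map}\,\pi_2\circ W=\mathsf{tail},$$
$$W\circ\mathsf{reverse}=\mathsf{reverse}\circ\mathsf{map}\,\mathsf{swap}\circ W,\qquad W\circ W=\mathsf{map}\,\sigma\circ W\circ W,$$
where $\sigma((a,b),(b',c))=((a,b),(b,c))$. Also the *rotation law*, for a nonempty list $[z_1,\dots,z_n]$ and function variables $\alpha,\beta$:
$$\prod_{i\le n}\alpha(z_i)\beta(z_i)=\alpha(z_1)\cdot\prod_{i<n}\beta(z_i)\alpha(z_{i+1})\cdot\beta(z_n).$$
Such products are written using flat, map and $W$.
- **L6.** The flattening map $Y^*\times(Z^+\times Y^+)^*\times Z^*\to(Y+Z)^*$ has a right inverse, namely the term that applies block and pairs each $Z$-block with the next $Y$-block.
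- **L7.** The three decoding laws of Example 5.
- **L8.** The separator laws of Section 5.2.
- **L9.** The laws of Section 5.3 on encodings of the basic functions.
- **L10.** The *counting laws*. On $1^*$, reverse is the identity. For $\alpha,\beta:Y\to1^*$,
$$\prod_i\alpha(z_i)\beta(z_i)=\prod_i\alpha(z_i)\cdot\prod_i\beta(z_i).$$

By L1, we can write terms with variables, tuples and case analysis in the usual way. The only restriction is that the body of a map may mention no variable except its own. Derivations are closed under substituting types for type variables.

### 2.3 Main results

**Theorem 1.** Two first-order terms over closed types define the same function if and only if their equality is derivable from the finite set $\mathcal L$.

For a finite group $G$, fix a first-order term

$$\mathsf{diff}_G:[h_1,\dots,h_n]\mapsto[h_1,\ h_1^{-1}h_2,\ \dots,\ h_{n-1}^{-1}h_n].$$

**Theorem 2.** Two regular terms over closed types define the same function if and only if their equality is derivable from $\mathcal L$ together with the equations

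$$\mathsf{diff}_G\circ\mathsf{prefix}_G=\mathsf{id},\qquad \mathsf{prefix}_G\circ\mathsf{diff}_G=\mathsf{id}$$

for all finite groups $G$.

All these equations are true, so only completeness needs a proof.

## 3 Examples

**Example 3 (Evaluation).** A *value* is built from variables of variable type by tuples, coprojections, $[\,]$ and $::$. For every term $f$ and value $v$, there is a value $w$ with $\vdash f(v)=w$. This follows by induction on $f$ from L1 and L3. Similarly, L2 gives that every term is derivably natural in its type variables.

**Example 4 (Long lists).** By L3, the type $T^*$ is derivably isomorphic to $1+T+\dots+T^{N-1}+T^N\times T^*$. An equation is derivable *for long lists* if, for some $N$, it is derivable for the argument $x_1::\dots::x_N::l$. By L4, this argument can also be written with its last $N$ elements exposed. So in a long list we can expose any fixed number of elements at both ends.

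**Example 5 (Encodings).** An *alphabet* is a finite sum whose summands are $1$ or type variables. A letter has a *kind*, which is its summand, and a *payload*. Consider the following three terms, where $\#$ is the element of $1$:

- $Y^+\times Z^+\to(Y+Z)^+$, which concatenates;
- $Y^++Z^+\to(Y+Z)^+$, which relabels;
- $(Y^+)^*\to(Y+1)^+$, which sends $[u_1,\dots,u_n]$ to $u_1\#\cdots u_n\#$ for $n\ge1$, and sends $[\,]$ to $\#$.

Using them recursively, every type $A$ gets an alphabet $\Gamma_A$ and a term $\mathsf{enc}_A:A\to\Gamma_A^+$. For $1$ and for variables, $\mathsf{enc}$ is the singleton map.

The laws L7 say that the evident decoders, with values in $Y^*\times Z^*$, $Y^*+Z^*$ and $Y^{**}$, recover the argument. Hence every closed type has a term $\mathsf{dec}_A:\Gamma_A^*\to A$ with $\vdash\mathsf{dec}_A\circ\mathsf{enc}_A=\mathsf{id}$. It is therefore enough to prove Theorem 1 for terms $\Sigma^*\to\Gamma^*$ over finite alphabets.

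**Example 6 (Larger windows).** Put $W_1=\mathsf{id}$ and $W_{r+1}=\mathsf{map}\,\mathsf{glue}\circ W\circ W_r$, where $\mathsf{glue}(z,z')=(z_1,\dots,z_r,z'_r)$. Then $W_r$ lists the contiguous $r$-tuples. Let $\mathsf{split}$ send an $(r+1)$-tuple to its first $r$ and its last $r$ components. We claim that

$$\vdash W\circ W_r=\mathsf{map}\,\mathsf{split}\circ W_{r+1}.\tag{1}$$

This is clear for $r=1$. Assuming it for $r$, naturality and the law for $W\circ W$ give

$$W\circ W_{r+1}=\mathsf{map}\big((\mathsf{glue}\times\mathsf{glue})\circ\sigma\circ(\mathsf{split}\times\mathsf{split})\big)\circ W\circ W_{r+1}.$$

The function under the map equals $\mathsf{split}\circ\mathsf{glue}$ by L1, which proves (1) for $r+1$. Another induction on $r$ derives

$$W_r(x_1::\dots::x_r::l)=(x_1,\dots,x_r)::W_r(x_2::\dots::x_r::l)\tag{2}$$

and its mirror image.

A *view* of a list is the result of applying $\mathsf{map}\,\varphi\circ W_r$, possibly followed by reverse. By (1) and L5, applying map, reverse, tail, init or $W_s$ to a view derivably gives a view. By (2), a view of a sufficiently long list is long. Also by (2), its elements near either end are obtained by applying $\varphi$ to elements near an end of the original list.

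## 4 Factorisations and patterns

### 4.1 A substitute for induction

Let $A$ be an alphabet, and let $h$ be a homomorphism from $A^*$ to a finite aperiodic monoid that depends only on kinds. Let $\mathcal P$ be a class of terms $y:T\to A^*$, each with $h\circ y$ constant. We call this constant the *value* of $y$. The class is *inductive* if:

- **(a)** for each kind, it contains the term sending a payload to the one-letter list of that kind;
- **(b)** it contains $[y,y']$ whenever it contains $y$ and $y'$ with equal values;
- **(c)** it contains $(t,t')\mapsto y(t)\cdot y'(t')$ whenever it contains $y$ and $y'$;
- **(d)** for each member $y$ there is an $N$ such that it contains the restriction of $\mathsf{flat}\circ\mathsf{map}\,y$ to $T^N\times T^*$.

A term *factors* if it is derivably equal to $[y_1,\dots,y_m]\circ\tau$ for some term $\tau$ and some $y_i\in\mathcal P$.

**Lemma 7.** If $\mathcal P$ is inductive, then the inclusion $A^+\to A^*$ factors.

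*Proof.* Let $S$ be a subsemigroup of the monoid, and let $G\subseteq S$. For each $s\in G$, let $y_s:T_s\to A^*$ be a member of $\mathcal P$ with value $s$. We show that $\mathsf{flat}\circ\mathsf{map}[y_s]_{s\in G}$ factors on nonempty lists, using only values from $S$. The lemma then follows from (a) and (b). The induction is on $|S|$, and then on $|G|$.

If $G=\{s\}$, distinguish cases by length and use (c) and (d). All resulting values are powers of $s$.

Otherwise some $s\in G$ satisfies $Ss\ne S$ or $sS\ne S$. If not, multiplication by any generator, on either side, would be a permutation of $S$. By aperiodicity it would be the identity, giving $s=st=t$ for all $s,t\in G$.

By symmetry, assume $Ss\ne S$. Let $Y=T_s$, and let $Z$ be the sum of the other types. Write the input as $x::l$. By L6, we may replace $l$ by an element of $Y^*\times(Z^+\times Y^+)^*\times Z^*$.

The terms on $Y^+$ and on $Z^+$ factor by induction. By (c), so does the term on $Z^+\times Y^+$, with values in the smaller semigroup $Ss$. After merging equal values by (b), the induction hypothesis applies to the middle list. Finally, distinguish which of the three components are empty, and use (c) to concatenate $x$ with the others. ∎

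### 4.2 Patterns

Fix terms $\rho_1,\dots,\rho_k:T\to B^*$, and consider a list $[x_1,\dots,x_n]$ over $T$. A *word* in some terms is a finite concatenation of them.

- An *end letter* is a term $\rho_j(x_c)$ or $\rho_j(x_{n+1-c})$, for a constant $c$.
- A *pass* is a product $\prod_{i=1}^{n-r+1}w(x_i,\dots,x_{i+r-1})$, taken in increasing or in decreasing order. Here $w$ is a word in the terms $\rho_j(x_{i+d})$ with $0\le d<r$. Thus a pass is the flattening of a view.
- A *pattern* is a concatenation of end letters and passes.

A pattern $E$ is a term on $T^*$. For large $n$, it also determines a formal word $E(n)$ over the symbols $(j,i)$, where $(j,i)$ stands for $\rho_j(x_i)$. We call $i$ the *index* of the symbol. Passes with empty $w$ are derivably empty, and we delete them.

By Example 6 and the rotation law, two moves are derivable for long lists. Both preserve $E(n)$ for large $n$.

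- *Peeling* turns the first or last factor of a pass into end letters.
- *Rotation* splits $w=\alpha\beta$. It moves the first $\alpha$ and the last $\beta$ out of the pass, and rebrackets the rest.

**Lemma 8.** If $E(n)=E'(n)$ for all large $n$, then $E=E'$ is derivable for long lists.

*Proof.* We use induction on the number of passes. If one pattern has no pass, then its length is bounded. So neither has a pass, and the patterns coincide.

Otherwise, rotating the first pass by one letter adds one end letter in front of it. We may therefore assume that the two first passes are preceded by equally many end letters. These letters then coincide.

The two passes start with the same symbol, so they have the same direction. After $m$ symbols of a pass with factor $w$, the index has moved by $m/|w|+O(1)$. Hence the factors of the two passes have the same length. So the first factors coincide, and all later factors are shifts of them.

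Peel the far end of the longer pass until the two passes are identical. Then apply the induction hypothesis to what follows them. ∎

## 5 Registers

### 5.1 Register systems

**Definition 9.** A *register system* from an alphabet $A$ to an alphabet $B$ consists of a term $h:A^*\to M$, where $M$ is a finite closed type, and terms $R_1,\dots,R_k:A^*\to B^*$ that send $[\,]$ to $[\,]$. The terms $R_j$ are the *registers*. A term $y$ *has value* $s$ if $\vdash h\circ y=s$. We require the following.

- **(R1)** If $y,y'$ have values $s,t$, then $y\cdot y'$ has a value, and each $R_j(y\cdot y')$ is derivably a word in the terms $R_i(y)$ and $R_i(y')$. This value and these words depend only on $s$ and $t$.
- **(R2)** If $y$ has value $s$, then on long lists $\mathsf{flat}\circ\mathsf{map}\,y$ has a value, and each $R_j\circ\mathsf{flat}\circ\mathsf{map}\,y$ is derivably a pattern in the terms $R_i\circ y$. The length threshold, the value and the patterns depend only on $s$.

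A term is *compositional* if it is derivably equal to a register of some system.

By naturality, $h$ depends only on kinds. By (R1) and (R2), it is a homomorphism onto a finite aperiodic monoid. So Lemma 7 applies to it.

An *FO-transduction between alphabets* is an FO-transduction on words of kinds, in which output letters inherit payloads. Each output position is a copy of an input position, called its *origin*. An output letter of variable type takes the payload of its origin.

**Lemma 10.** Every FO-transduction between alphabets is defined by a term. Moreover, there are terms $h,R_1,\dots,R_k$, with $R_1$ defining the transduction, that satisfy Definition 9 with "true" in place of "derivable".

*Proof.* Let $q$ exceed the quantifier ranks of the formulas of the transduction, and of the formula defining successor in its output. Recall that rank-$q$ types of words form a finite aperiodic monoid.

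Place a word $u$ between words of types $a$ and $b$. The output positions with origin in $u$ form maximal intervals, which we call *segments*. The segments and their order depend only on $a,u,b$.

The number of segments is bounded. Indeed, suppose two segments ended in the same copy of positions having the same type inside $u$. Then their last positions would have the same successor, or both would have none.

Let $R_{a,b,j}(u)$ be the $j$-th segment, or $[\,]$ if there is none. With empty contexts, the first segment is the whole output. Let $h(u)$ be a first-order type of higher rank. We choose the rank so that $h(u)$ determines which segments exist, and determines the copy numbers and rank-$q$ types of their endpoints.

For a product $uv$, the order and adjacency of the segments of $u$ and $v$ are determined by $a,b,h(u),h(v)$. This gives (R1).

For (R2), let $u_1,\dots,u_n$ have the same value, and write $(j,i)$ for the $j$-th segment of $u_i$. By aperiodicity, order and adjacency between $(j,i)$ and $(j',i')$ depend only on the following data: $j$ and $j'$, the order of $i$ and $i'$, and the distances between $i$, $i'$ and the two ends, counted up to a threshold.

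Suppose $i$ is far from the ends. Then $(j,i)$ is followed in the output by one of these segments, since otherwise the whole product would have unboundedly many segments. That successor has index close to $i$. Otherwise, moving one of the two indices would give some segment two successors or two predecessors. So, away from the ends, successor has the form

$$(j,i)\mapsto(\pi(j),\,i+d_j)$$

for a permutation $\pi$.

Each cycle of $\pi$ has a nonzero total displacement $d$, and we claim that $|d|=1$. Otherwise, fix $j$ on the cycle. The segments $(j,i)$ with $i$ in different residue classes modulo $d$ lie in disjoint intervals of the output. But the order between $(j,i)$ and $(j,i')$ is the same whenever $i'$ is much larger than $i$. So each of two such intervals would precede the other, which is impossible.

Thus every cycle of $\pi$ gives one pass. The connections near the ends do not depend on $n$ when $n$ is large. This proves (R2).

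It remains to define these functions by terms. Consider the terms $y$ such that $h\circ y$ is constant and all $R_{a,b,j}\circ y$ are definable by terms. By (R1) and (R2), they form an inductive class. Lemma 7 now gives terms for $h$ and for the registers. ∎

For one fixed transduction, the conditions in Lemma 10 amount to finitely many conditional laws. For (R1), the hypothesis is "$h(u)=s$ and $h(v)=t$". For (R2), it is "the list has at least $N$ elements, all of value $s$". If these laws belong to $\mathcal L$, then the transduction is compositional, because L4 discharges the hypothesis for the lists $\mathsf{map}\,y\,l$ in (R2). This remains so after alphabets are substituted for the type variables.

### 5.2 Closure properties

Let $f:A^*\to B^*$. For a word $u$ over $A+1$, with separator $\#$, define the following terms.

- $\mathsf{sep}(u)$ says whether $u$ contains a separator.
- $\mathsf{fst}(u)$ is the longest prefix without separators.
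- $\mathsf{lst}(u)$ is the part after the last separator.
- $\mathsf{mid}(u)$ is the part from the first separator to the last one, with $f$ applied between consecutive separators.

The last two are $[\,]$ when there is no separator. Omitting coprojections, put

$$f^\#(u)=f(\mathsf{fst}\,u)\cdot\mathsf{mid}(u)\cdot f(\mathsf{lst}\,u).$$

The laws L8, in which $f$ is a function variable, are these.

1. The equation $\mathsf{sep}(uv)=\mathsf{sep}(u)\vee\mathsf{sep}(v)$, and the values in this table:

| Separators in | $\mathsf{fst}(uv)$ | $\mathsf{mid}(uv)$ | $\mathsf{lst}(uv)$ |
|---|---|---|---|
| not $u$ | $\mathsf{fst}\,u\cdot\mathsf{fst}\,v$ | $\mathsf{mid}\,v$ | $\mathsf{lst}\,v$ |
| $u$ only | $\mathsf{fst}\,u$ | $\mathsf{mid}\,u$ | $\mathsf{lst}\,u\cdot\mathsf{fst}\,v$ |
| both | $\mathsf{fst}\,u$ | $\mathsf{mid}\,u\cdot f(\mathsf{lst}\,u\cdot\mathsf{fst}\,v)\cdot\mathsf{mid}\,v$ | $\mathsf{lst}\,v$ |

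2. If no $u_i$ has a separator, then $u_1\cdots u_n$ has none. Its $\mathsf{fst}$ is $\prod_i\mathsf{fst}\,u_i$, and its $\mathsf{mid}$ and $\mathsf{lst}$ are empty.

3. If $n\ge1$ and every $u_i$ has a separator, then so does $u_1\cdots u_n$. Its $\mathsf{fst}$ is $\mathsf{fst}\,u_1$, its $\mathsf{lst}$ is $\mathsf{lst}\,u_n$, and its $\mathsf{mid}$ is
$$\prod_{i<n}\big(\mathsf{mid}\,u_i\cdot f(\mathsf{lst}\,u_i\cdot\mathsf{fst}\,u_{i+1})\big)\cdot\mathsf{mid}\,u_n.$$

4. For words $u_i$ over $A$, we have $f^\#(u_1\#\cdots u_n\#)=f(u_1)\#\cdots f(u_n)\#\,f([\,])$ when $n\ge1$.

**Lemma 11.** Every homomorphism $\mathsf{flat}\circ\mathsf{map}\,\varphi$ is compositional. If $f$ and $g$ are compositional, then so are $f\cdot g$, $g\circ f$ and $f^\#$.

*Proof.* For a homomorphism, take $h$ constant and use the monad laws. For $f\cdot g$, take the product of the two systems and add $f\cdot g$ as a register.

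For composition, let $(h,R_j)$ and $(k,S_l)$ be the two systems. The new system has the value map $\langle h,(k\circ R_j)_j\rangle$ and the registers $S_l\circ R_j$.

To check (R1), expand $R_j(y\cdot y')$ as a word in terms that have $k$-values. Then use (R1) for the second system repeatedly.

To check (R2), expand $R_j\circ\mathsf{flat}\circ\mathsf{map}\,y$ as a pattern. Its end letters have $k$-values. Each of its passes has the form $\mathsf{flat}\circ\mathsf{map}\,w$, applied to the list of windows or to its reverse. By (R1), the term $w$ has a $k$-value, and each $S_l\circ w$ is a word in the new registers of the components of a window.

The list of windows is long, so (R2) for the second system applies. It gives a $k$-value for the pass, and expresses $S_l$ of the pass as a pattern over the list of windows. By Example 6, this is derivably a pattern over the original list. Finally, (R1) combines the end letters and the passes.

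For $f^\#$, let $f$ be a register of $(h,R_j)$. Use the value map $\langle\mathsf{sep},h\circ\mathsf{fst},h\circ\mathsf{lst}\rangle$ and the registers $R_j\circ\mathsf{fst}$, $R_j\circ\mathsf{lst}$ and $\mathsf{mid}$. The new (R1) follows from item 1 of L8 and the old (R1). The new (R2) follows from item 2 and the old (R2), or from item 3 and the old (R1). The term $f^\#$ is a concatenation of three of these registers. ∎

### 5.3 Every term has registers

Take a basic function $p$, and instantiate each of its type variables by a type $Y_i^+$. Encode its argument and result using the three terms of Example 5, regarding elements of $Y_i^+$ as already encoded.

Let $\tilde p$ send the encoding of an argument to the encoding of the result, and send all other words to $[\,]$. By inspection, $\tilde p$ is an FO-transduction between alphabets. Choose terms for it by Lemma 10.

The laws L9 consist, for each $p$, of the equation $\mathsf{enc}\circ p=\tilde p\circ\mathsf{enc}$ for this instance, and of the conditional laws that make $\tilde p$ compositional. There are finitely many basic functions, so this completes the definition of the finite set $\mathcal L$.

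**Lemma 12.** For every term $f:A\to B$ there is a compositional term $\tilde f$ with $\vdash\mathsf{enc}_B\circ f=\tilde f\circ\mathsf{enc}_A$. In particular, every term between lists over alphabets is derivably equal, on nonempty lists, to a compositional term.

*Proof.* We use induction on $f$, together with Lemma 11.

- For a basic function, naturality moves the encodings of its type arguments across it. Then L9 applies.
- For a composition, compose the two translations.
- For a pair, concatenate the two translations after relabelling.
- For $[f,g]$, apply $\tilde f$ to the letters from the left summand and $\tilde g$ to those from the right summand, and concatenate. One of the two arguments is empty, and so is its image.
- For $\mathsf{map}\,f$, take $\tilde f^\#$. Use item 4 of L8 on nonempty lists, and evaluation on the empty list.

For the last claim, a nonempty list over an alphabet is encoded by the homomorphism $a\mapsto a\#$. Any such list is decoded by the homomorphism that erases $\#$. Both facts are derivable from the monad laws. ∎

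## 6 Equations that respect origins

For a finite set $\Sigma$, let $\Sigma_X$ be the sum of $|\Sigma|$ copies of $X$. Every letter of this alphabet carries a payload, which records where the letter came from. Let $\mathsf{count}$ map a list to the element of $1^*$ of the same length.

**Proposition 13.** Let $f,g:\Sigma_X^*\to\Gamma_X^*$ be terms.

1. If $f=g$ for every set $X$, then $\vdash f=g$. The counting laws are not needed.
2. If $f$ and $g$ always output the same multiset of payloads, then $\vdash\mathsf{count}\circ f=\mathsf{count}\circ g$.

*Proof.* The empty input is handled by evaluation. On nonempty inputs, Lemma 12 makes $f$ and $g$ registers of a common system.

The emptiness test and the identity form a register system, by L3 and L4. After composing with it, the value of a term $y$ determines which $R_j\circ y$ are empty. Thus each $R_j\circ y$ is either derivably empty or never empty. Below, we always delete the empty ones.

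For each of the two claims, let $\mathcal P$ be the class of terms $y$ that have a value and satisfy that claim for $v\circ y$ and $v'\circ y$, for all words $v,v'$ in the registers. By Lemma 7, it suffices to show that $\mathcal P$ is inductive. Condition (a) is evaluation, and (b) is case analysis.

In the remaining cases we give different arguments disjoint sets of payloads. This is possible because all types are inhabited when $X$ is nonempty.

*Condition (c).* By (R1), both sides become words in the registers of $y(t)$ and $y'(t')$.

For claim 1, cut each word into maximal groups that concern the same argument. All registers are nonempty, so the payloads reveal these groups in the output. Corresponding groups therefore concern the same argument and are equal as functions. They are derivably equal, since $y,y'\in\mathcal P$.

For claim 2, concatenation on $1^*$ is commutative, since reverse is the identity there. So we can collect the registers of each argument, and apply the hypothesis to each argument separately.

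*Condition (d).* Take the threshold $N$ from (R2). For given $v,v'$, it is enough to derive the equation for long lists, because the finitely many remaining lengths are covered by (c). So the two sides are patterns $E,E'$ in the terms $R_j\circ y$.

For claim 1, call a maximal factor of $E(n)$ with constant index a *group*. We first arrange that no group crosses the boundary of a factor of a pass. Suppose a group crosses the boundary between consecutive factors. Then each factor contains two different indices, and we rotate the pass at a place where the index changes. After this, peeling one factor from each end of each pass takes care of the outer boundaries. Do the same for $E'$.

Give the elements of the list pairwise disjoint payloads. Then $E(n)$ and $E'(n)$ have the same sequence of group indices, and corresponding groups are equal as functions of one element. Since $y\in\mathcal P$, groups that are equal as functions are derivably equal.

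Choose one representative from each class of equal groups, and regard the representatives as new terms $\rho_j$. This turns $E,E'$ into patterns with the same formal words for all large $n$. Lemma 8 finishes the derivation.

For claim 2, the counting laws and L4 make every pass increasing, and split it into passes with one-letter factors. By peeling, all these passes can be given the same range of indices $c<i\le n-c$. They can then be merged into a single pass. So $\mathsf{count}\circ E$ is derivably a sum of three parts:

- one word in the registers of $x_i$, for each $i\le c$;
- one word in the registers of $x_{n+1-i}$, for each $i\le c$;
- a fixed word in the registers of $x_i$, summed over the remaining $i$.

Do the same for $E'$, with the same $c$. Corresponding words output the same multisets of payloads. Since $y\in\mathcal P$, their counts are derivably equal. ∎

## 7 First-order list functions

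We now prove Theorem 1. Let $f,g:\Sigma^*\to\Gamma^*$ define the same function. The empty input is handled by evaluation, so we consider nonempty inputs only.

### 7.1 Adding origins

Let $\mathsf{erase}:\Sigma_X^*\to\Sigma^*$ forget payloads, and likewise for $\Gamma$.

**Lemma 14.** There is a term $F:\Sigma_X^*\to\Gamma_X^*$ such that $\vdash\mathsf{erase}\circ F=f\circ\mathsf{erase}$ on nonempty lists.

*Proof.* By Lemmas 11 and 12, $f\circ\mathsf{erase}$ is a register of some system, on nonempty lists. Consider the terms $y$ that have a value and for which every $R_j\circ y$ is derivably the erasure of a term with outputs in $\Gamma_X^*$.

This class is inductive. On a single letter, evaluate $R_j$ and attach the payload of that letter to every output letter. For (c) and (d), reuse the words and patterns of (R1) and (R2), which commute with erasure by naturality. Now apply Lemma 7. ∎

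Choose $G$ for $g$ in the same way. Both $F$ and $G$ define FO-transductions between alphabets. This is the easy direction of the main theorem of [3]. Its proof, an induction on terms, applies unchanged when leaves carry payloads, because every basic function only copies them.

Thus every position of the common output word has an $F$-origin and a $G$-origin.

### 7.2 Comparing origins

For an output position $j$ and an input position $t$, put

$$\mathrm{lead}(j,t)=\big|\{i\le j:\text{the }F\text{-origin of }i\text{ is}\le t\}\big|-\big|\{i\le j:\text{the }G\text{-origin of }i\text{ is}\le t\}\big|.$$

Call $j$ *$K$-smooth* if the positions $j-K,\dots,j+K$ exist and spell a word with a period of at most $K$.

**Lemma 15.** There are $K$ and $D$ such that, on every input, $|\mathrm{lead}(j,t)|\le D$ for all $t$ and all $j$ that are not $K$-smooth.

*Proof.* Choose a quantifier rank that determines the formulas of both transductions, including output successor. Let $M$ be its monoid of types. Let $C$ bound the number of copies used by either transduction, and put $K=C|M|^2$.

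First suppose that the window of radius $K$ around $j$ exists. Let $p$ and $p'$ be the copies of input positions that represent $j$ in $F$ and in $G$. Give each input position a weight: its number of $F$-copies that come at or before $p$, minus its number of $G$-copies that come at or before $p'$. Weights have absolute value at most $C$. Their partial sums are the numbers $\mathrm{lead}(j,t)$, and their total is zero.

Let $Z$ be the set of $F$-origins and $G$-origins of the window. Consider a factor $v$ of the input that avoids $Z$, and suppose that its weight exceeds $K$ in absolute value.

Label each gap of $v$ by the types of the parts of $v$ before and after it. Deleting the factor between two equally labelled gaps preserves the type of $v$ and the weights of all remaining positions. Repeatedly delete such factors of length at most $|M|^2$, until the word is shorter than $|M|^2$. Some deletion changes the weight. Stop at the first one that does. We obtain a word $v'$ of the same type as $v$, whose weight differs from that of $v$ by some $d$ with $0<|d|\le K$.

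Replace $v$ by $v'$ in the input. The windows around $p$ and $p'$ are unchanged, since letters and successor outside $v$ are preserved. But $p$ and $p'$ now lie at distance $|d|$ in the common output. So the window has period $|d|$, and $j$ is smooth.

Therefore, if $j$ is not smooth, every factor avoiding $Z$ has weight at most $K$ in absolute value. Since $|Z|\le4K+2$, all partial sums are bounded.

For the last output position, use the same argument with all copies counted and $Z$ empty. A change of weight would then give outputs of different lengths. Finally, the lead changes by at most one when $j$ does. This covers the positions within distance $K$ of either end. ∎

We cut the output into *runs*, as follows. By the Fine–Wilf theorem, the windows of consecutive smooth positions have the same least period. In a maximal interval of smooth positions, let $w$ be the lexicographically least rotation of the repeated primitive word. The occurrences of $w$ inside the interval are adjacent, and they form one run $w^n$. Every letter not covered in this way is a run by itself, with $n=1$.

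Call the $n$ occurrences of $w$ the *tokens* of the run. Runs and tokens are first-order definable in the output. Every boundary of a run is within distance $2K$ of a position that is not smooth, so the lead is bounded at all these boundaries.

Sort the tokens of each run by the $F$-origin of their first letter, breaking ties by copy number. Sort them a second time using $G$. *Match* the $l$-th token in the first order with the $l$-th token in the second.

**Lemma 16.** The matching is first-order definable in the input, as a relation between $F$-copies and $G$-copies of positions.

*Proof.* Suppose that first-order formulas, possibly with parameters, give each input position a bounded integer weight. For fixed $E$, the property "all partial sums lie in $[-E,E]$ and the total is zero" is first-order. Indeed, it is checked by a bounded counter with a rejecting sink. This automaton is aperiodic, because repeating a word of nonzero weight eventually leads to the sink.

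Consider an $F$-copy and a $G$-copy that both start runs. They are the same output position exactly when they have equally many predecessors. If they do, the partial sums in this comparison are leads at a run boundary, and so are bounded. Hence the correspondence between runs is first-order.

Now fix a run $w^n$ and an input position $t$. The numbers of its letters with $F$-origin at most $t$, and with $G$-origin at most $t$, differ by a bounded amount. Each of these two sets of letters is a union of boundedly many intervals, by the bound on segments in Lemma 10. So the number of tokens starting in each set equals its size divided by $|w|$, up to a bounded error. Hence the two token counts also differ by a bounded amount.

This remains true when both counts are truncated at the same number $l$. So equality of ranks in the two sorted orders is again checked by a bounded counter. ∎

### 7.3 The derivation

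The order of the tokens in a run can be recovered from their sorted order, given finitely much extra information. Label each token in the $F$-sorted list with:

- the copy number of its first letter, and the input letter at the corresponding origin;
- the types of the input before and after that origin;
- the type of the gap since the origin of the previous token, or a flag saying that the two origins coincide.

Products of these labels in an aperiodic monoid determine the type of the input with any two of the origins marked. Hence a first-order formula on the labelled list defines the output order.

Let $\rho_F$ sort a labelled list by this formula if the formula defines a linear order, and leave the list unchanged otherwise. It is an FO-transduction, so Lemma 10 gives a term for it. It always permutes its input, so Proposition 13(2) gives

$$\vdash\mathsf{count}\circ\rho_F=\mathsf{count}.\tag{3}$$

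Define $\rho_G$ in the same way.

Represent a token by the payloads of its letters, padded by repetition to an element of $X^K$. Let $J$ output one pair $(w,l)$ for each run, in order. The list $l$ contains the matched pairs of labelled tokens, in sorted order. The first token of a pair carries payloads from its $F$-origins, and the second from its $G$-origins.

By Lemma 16, the encoding of the output of $J$ is an FO-transduction of the input. Lemma 10, followed by decoding, gives a term for $J$.

Let $\mathsf{out}_F$ process each pair $(w,l)$ as follows. It keeps the first components of $l$, applies $\rho_F$ with $X^K$ substituted for $X$, and writes one copy of $w$ for each token, using that token's payloads. This is a term, by cases on the finitely many $w$. Define $\mathsf{out}_G$ similarly, using second components.

The equations $F=\mathsf{out}_F\circ J$ and $G=\mathsf{out}_G\circ J$ hold for every $X$. By Proposition 13(1), they are derivable.

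Let $\mathsf{spell}$ replace each pair $(w,l)$ by $w^{|l|}$ and concatenate. After erasure, writing the tokens depends only on their count. So (3) gives $\vdash\mathsf{erase}\circ\mathsf{out}_F=\mathsf{spell}$, and likewise for $G$. On nonempty lists we have thus derived

$$f\circ\mathsf{erase}=\mathsf{erase}\circ F=\mathsf{spell}\circ J=\mathsf{erase}\circ G=g\circ\mathsf{erase}.$$

Substituting $1$ for $X$ makes $\mathsf{erase}$ the identity. This proves Theorem 1. ∎

## 8 Regular list functions

In this section all types are closed, and derivations may use the group equations. The idea is to change the input type so that a regular term becomes first-order.

A *cover* is a first-order term $e:A'\to A$ for which some regular term $m$ satisfies $\vdash e\circ m=\mathsf{id}$. Covers are closed under composition, sums, products and map. Both $\mathsf{dec}_A$ and $\mathsf{diff}_G$ are covers.

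**Lemma 17.** For every regular list function $f:A\to B$, there is a cover $e$ such that the function $f\circ e$ is first-order.

*Proof.* Using encodings, we may assume that $f$ is a string-to-string function. We use the same three theorems as [3].

- An MSO-transduction on words is an MSO relabelling followed by an FO-transduction [6].
- An MSO relabelling is computed by a left-to-right Mealy machine followed by a right-to-left one [9].
- A Mealy machine is a composition of aperiodic machines and group machines [14].

We retain all earlier labels at every stage. To run a group machine, relabel each letter $a$ by $(g_a,a)$, where $g_a$ is its action. View this pair as an element of the group $G\times\mathbb Z_n$, where $n$ is the size of the alphabet, and apply prefix multiplication. Both the letter and the state are then determined by two consecutive positions.

Thus $f=f_0\circ\beta$, where $f_0$ is first-order. The term $\beta$ is a composition of reversals, prefix multiplications, and first-order relabellings that retain the input letter.

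Call a regular term $\beta$ a *code* if there are first-order terms $d$ and $p$ such that

$$\vdash d\circ\beta=\mathsf{id},\qquad \vdash p\circ\beta=\text{true},$$

and $p$ holds only on the image of $\beta$. Reversal and the above relabellings are codes, by Theorem 1. The term $\mathsf{prefix}_G$ is a code, with $d=\mathsf{diff}_G$ and $p$ constantly true. A composition $\beta_2\circ\beta_1$ of codes is a code, with the test $p_2\wedge(p_1\circ d_2)$. Hence our $\beta$ is a code.

Put $e(z)=d(z)$ if $p(z)$ holds, and $e(z)=[\,]$ otherwise. Then $\vdash e\circ\beta=\mathsf{id}$, so $e$ is a cover. The value $f(e(z))$ is $f_0(z)$ if $p(z)$ holds, and is a constant otherwise. So $f\circ e$ is first-order. ∎

Lemma 17 is a statement about functions. Theorem 1 turns it into a statement about derivations.

**Lemma 18.** For every regular term $f$, there are a cover $e$ and a first-order term $f_0$ with $\vdash f\circ e=f_0$.

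*Proof.* This is trivial for first-order terms. For $\mathsf{prefix}_G$, take $e=\mathsf{diff}_G$ and $f_0=\mathsf{id}$. The property is preserved by map, by cases and by products $f\times g$, using the corresponding operations on covers. Since $\langle f,g\rangle=(f\times g)\circ\langle\mathsf{id},\mathsf{id}\rangle$, only composition remains.

Suppose $\vdash f\circ e_1=f_0$ and $\vdash g\circ e_2=g_0$. Let $m_2$ be a right inverse of $e_2$. By Lemma 17, there is a cover $e_3$ such that the function $m_2\circ f_0\circ e_3$ is defined by a first-order term $f_1$.

The equation $e_2\circ f_1=f_0\circ e_3$ is true, and both sides are first-order. By Theorem 1 it is derivable. Hence

$$\vdash g\circ f\circ e_1\circ e_3=g\circ f_0\circ e_3=g\circ e_2\circ f_1=g_0\circ f_1.\qquad ∎$$

*Proof of Theorem 2.* Let $f$ and $g$ define the same function. Apply Lemma 18 to $\langle f,g\rangle$. We get a single cover $e$, with $\vdash f\circ e=f_0$ and $\vdash g\circ e=g_0$ for first-order terms $f_0,g_0$. These two terms define the same function, so $\vdash f_0=g_0$ by Theorem 1. Composing with the right inverse of $e$ gives $\vdash f=g$. ∎

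## 9 Conclusion

Equality of first-order list functions has a finite equational basis, and each finite group adds two equations. In particular, suppose the combinators are interpreted in any category so that the laws hold. Then any two programs that agree on ordinary lists receive the same interpretation.

We have not tried to make the basis small. The laws L9 are produced by a construction, and we expect that a few recognisable identities could replace them.

The theorems concern equations between programs over closed types. We do not know whether all valid laws with function variables follow from finitely many. For the higher-order polyregular language, equivalence is undecidable [4], so no effective axiomatisation exists there.

The question of [5] about polyregular string-to-string functions is not answered here. Our proof uses linear growth in an essential way: an input factor contributes boundedly many segments to the output. The same property holds for regular tree-to-tree functions, which makes them a natural next case.
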